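# Large orbits of linear operators: exact exponents for all Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augé used asymptotic smoothness to find orbits for which $\|T^nx\|/\|T^n\|$ is not $q$-summable, and computed the critical exponent for $\ell_p$, $L_p$ and $c_0$. We replace his sufficient condition by a necessary and sufficient one, which determines the exponent for every Banach space. We also answer his question about the doubling hypothesis in his theorem. We then determine, for every Banach space, the critical exponent for lower bounds $\|T^nx\|\ge a_n\|T^n\|$ that hold for *all* $n$. This requires two new complex plank theorems, one of which proves a conjecture of Shkarin.

## 1. Introduction

Throughout, $X$ is an infinite-dimensional Banach space, real or complex unless specified. Operators are bounded, and $s'$ is the exponent conjugate to $s$. For a non-nilpotent operator $T$ on $X$ put
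$$\omega_n(T,x)=\frac{\|T^nx\|}{\|T^n\|}\qquad(n\ge1).$$

A *gauge* is a non-decreasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(t)>0$ for $t>0$ and $\rho(0+)=0$. We say that $X$ has property $D(\rho)$ if for every non-nilpotent $T$ there is $x$ with $\sum_n\rho(\omega_n(T,x))=\infty$. (If $\rho(0+)>0$, this holds trivially by Baire's theorem.) Put
$$q_X=\sup\{q>0: X\text{ has }D(t^q)\}.$$

Let $\mathcal A(X)$ be the set of non-negative sequences $(a_n)$ such that for every non-nilpotent $T$ there is $x$ with $\omega_n(T,x)\ge a_n$ for all $n$. We write $\ell_r^+$ for the non-negative sequences in $\ell_r$.

### Previous results

Müller [Mu] proved that $D(t^q)$ always holds for $q<1$, that $q_{\ell_1}=1$, and that $q_X=2$ for Hilbert space. Augé [Au] used the modulus of asymptotic uniform smoothness
$$\bar\rho_X(t)=\sup_{\|x\|=1}\ \inf_{\dim X/Y<\infty}\ \sup_{y\in Y,\,\|y\|=1}\big(\|x+ty\|-1\big).$$
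His main theorem says that $X$ has $D(\rho)$ provided that, as $t\to0$,
$$\bar\rho_X(2t)=O(\bar\rho_X(t))\quad\text{and}\quad \bar\rho_X(t)/\rho(t)\to0.\tag{1}$$
He deduced that $q_{\ell_p}=p$, $q_{L_p}=\min(p,2)$ and $q_{c_0}=\infty$. He asked whether the doubling condition in (1) is needed.

Ball's plank theorems give, for norm-one functionals $f_n$, a vector $x$ in the unit ball with $|f_n(x)|\ge a_n$ for all $n$. The hypothesis is $\sum a_n<1$ in an arbitrary space [B1], and $\sum a_n^2\le1$ in a complex Hilbert space [B2]. From these, Müller and Vršovský [MV] obtained $\ell_1^+\subset\mathcal A(X)$ in general, and $\ell_2^+\subset\mathcal A(X)$ for complex Hilbert space.

A related, weaker problem asks when a sequence $(y_n)$ in $\ell_s$, $1<s<\infty$, is weakly closed. Shkarin [S] proved that $\sum\|y_n\|^{-r}<\infty$ suffices if $r<\min(2,s')$; see Bayart [Ba] for extensions using type. Shkarin conjectured that $r=\min(2,s')$ suffices. The case $s>2$ is listed as open by Kadets and Manskova [KM, §2].

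To my knowledge, these are the best previous results on these questions.

### New results

**Theorem A.** *For every $X$ and every gauge $\rho$, the following are equivalent.*

1. *$X$ fails $D(\rho)$.*
2. *There are norm-one $f_n\in X^*$ with $\sum_n\rho(|f_n(x)|)<\infty$ for every $x\in X$.*

*The failure is then witnessed by a nuclear operator. For $\rho(t)=t^q$ with $1\le q<\infty$, these conditions hold if and only if there is a non-compact operator $X\to\ell_q$. Consequently, with $\inf\emptyset=\infty$,*
$$q_X=\inf\{q\in[1,\infty):\text{ some operator }X\to\ell_q\text{ is not compact}\}.$$

**Theorem B.**

(a) *If $\liminf_{t\to0}\bar\rho_X(Kt)/\rho(t)=0$ for every $K>0$, then $X$ has $D(\rho)$.*

(b) *There are a space $X$ and a gauge $\rho$ such that $\bar\rho_X(t)/\rho(t)\to0$ but $X$ fails $D(\rho)$.*

Part (a) contains Augé's theorem and assumes no doubling. Part (b) answers his question: the doubling condition cannot simply be deleted from (1).

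Now let $\kappa\in[2,\infty]$ be the infimum of the cotypes of $X^*$, and put $p_X=\kappa'\in[1,2]$. For $1<p\le2$, call $X$ *$p$-smooth with constant $C$* if
$$\tfrac12\big(\|x+h\|+\|x-h\|\big)\le1+C\|h\|^p\qquad(\|x\|=1,\ h\in X).$$

**Theorem C.**

(a) *For every complex $X$, we have $\ \bigcup_{0<r<p_X}\ell_r^+\subset\mathcal A(X)\subset\ell_{p_X}^+$.*

(b) *If $X$ is complex and $p$-smooth, then $\ell_p^+\subset\mathcal A(X)$. For complex $X=\ell_p$ or $L_p$ with $1\le p<\infty$,*
$$\mathcal A(X)=\ell^+_{\min(p,2)}.$$

(c) *For every real $X$, we have $\mathcal A(X)=\ell_1^+$.*

For example, on complex $L_p$, Augé's theorem gives a normalized orbit outside $\ell_q$ for $q<\min(p,2)$. Theorem C gives one that dominates, term by term, any prescribed sequence in $\ell_{\min(p,2)}$.

The new lower bounds in Theorem C come from the following plank theorems.

**Theorem D.** *Let $X$ be complex, let $f_n\in X^*$ have norm one, and let $a_n\ge0$.*

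(a) *If $X$ is $p$-smooth with constant $C$ and $\sum a_n^p\le1$, there is $x$ with $\|x\|\le1$ and $|f_n(x)|\ge(epC)^{-1/p}a_n$ for all $n$.*

(b) *If $X^*$ has cotype $q<\infty$, $0<r<q'$ and $\sum a_n^r\le1$, there is $x$ with $\|x\|\le1$ and $|f_n(x)|\ge c\,a_n$ for all $n$. Here $c>0$ depends only on $r$, $q$ and the cotype constant.*

Shkarin's conjecture follows (Corollary E below). I do not settle the endpoint $r=p_X$ of Theorem C(a) in general, for instance for $c_0$, and I do not claim that the constants in Theorem D are optimal.

### Two quoted theorems

Besides textbook facts and the results of [Mu, B1] stated above, we use the following.

**(P)** (Pisier [P]; see also [MS].) Let $Q$ be a complex normed space of dimension $d$ whose dual has cotype $q<\infty$ with constant $C$. For $u_j\in Q$ and independent $\xi_j$ uniform on the unit circle $\mathbb T$,
$$\mathbb E\Big\|\sum\xi_ju_j\Big\|\le c_q\,C\log(2+d)\Big(\sum\|u_j\|^{q'}\Big)^{1/q'}.$$
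This combines the logarithmic bound on the $K$-convexity constant with the duality $T_{q'}(Q)\le K(Q)C_q(Q^*)$. The usual statement with signs implies this one because the $\xi_j$ are symmetric.

**(MP)** (Maurey–Pisier [MP].) If the infimum of the cotypes of an infinite-dimensional real Banach space is $\kappa\in[2,\infty]$, then the space contains $\ell_\kappa^N$ almost isometrically for every $N$.

## 2. Powers and functionals: proof of Theorem A

We write $f\otimes e$ for the operator $x\mapsto f(x)e$. We will use the elementary bound
$$\big\|u/\|u\|-v\big\|\le2\|u-v\|\qquad(u\neq0,\ \|v\|=1).\tag{2}$$

**Lemma 1.** *For every non-nilpotent $T$ there are norm-one $f_n\in X^*$ with $|f_n(x)|\le\omega_n(T,2x)$ for all $n$ and $x$.*

*Proof.* Choose a norm-one functional $g_n$ with $\|g_n\circ T^n\|\ge\|T^n\|/2$, and normalize $g_n\circ T^n$. ∎

The next lemma is a converse. Its construction generalizes Müller's direct sum of nilpotent shifts [Mu], and needs no complemented subspace.

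**Lemma 2.** *Suppose that norm-one functionals $f_n$ all vanish on an infinite-dimensional subspace $Z\subset X$. Given $\varepsilon_n>0$, there is a nuclear non-nilpotent $T$ with*
$$\big|\,\omega_n(T,x)-|f_n(x)|\,\big|\le\varepsilon_n\|x\|\qquad(n\ge1,\ x\in X).$$

*Proof.* We may assume that $Z$ is closed and $\varepsilon_n\le1$. A basic sequence in $Z$ and the Hahn–Banach theorem give a biorthogonal system $(e_{n,j},e^*_{n,j})_{1\le j\le n<\infty}$ in $Z\times X^*$ with $\|e_{n,j}\|=1$. Put
$$S_n=f_n\otimes e_{n,1}+\sum_{j<n}e^*_{n,j}\otimes e_{n,j+1}.$$
Since every $f_n$ vanishes on $Z$,
$$S_nS_m=0\quad(n\ne m),\qquad S_n^n=f_n\otimes e_{n,n},\qquad S_n^{n+1}=0.$$

Choose $\delta_m>0$ inductively so that $\delta_mS_m$ has nuclear norm at most $2^{-m}$ and
$$\delta_m^n\|S_m^n\|\le2^{-m}\varepsilon_n\delta_n^n\qquad(n<m).$$
Then $T=\sum_m\delta_mS_m$ is nuclear and $T^n=\sum_{m\ge n}\delta_m^nS_m^n$. Hence
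$$\|\delta_n^{-n}T^n-f_n\otimes e_{n,n}\|\le\varepsilon_n/2.$$
So $T^n\ne0$, and by (2) the operator $T^n/\|T^n\|$ is within $\varepsilon_n$ of $f_n\otimes e_{n,n}$. ∎

**Proof of Theorem A.** Lemma 1 gives 1 ⇒ 2.

Assume 2. Then $(f_n)$ is weak\* null. Choose $\varepsilon_k\in(0,1)$ with $\rho(k\varepsilon_k)\le2^{-k}$. We construct independent vectors $z_k$, indices $n_1<n_2<\cdots$ and norm-one functionals $g_k$.

At step $k$, take $z_k\in\bigcap_{j<k}\ker g_j$ outside the span of the earlier $z_j$. Take $n_k$ so large that the restriction of $f_{n_k}$ to $\operatorname{span}(z_1,\dots,z_k)$ has norm at most $\varepsilon_k/2$. Subtract from $f_{n_k}$ a norm-preserving extension of this restriction, and normalize. The resulting $g_k$ vanishes on $z_1,\dots,z_k$, and $\|g_k-f_{n_k}\|\le\varepsilon_k$ by (2).

Every $g_k$ vanishes on every $z_j$. Lemma 2 therefore gives a nuclear $T$ with
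$$\omega_k(T,x)\le|f_{n_k}(x)|+2\varepsilon_k\|x\|.$$
Since $\rho(s+t)\le\rho(2s)+\rho(2t)$,
$$\sum_k\rho(\omega_k(T,x))\le\sum_k\rho(|f_{n_k}(2x)|)+\sum_k\rho(4\varepsilon_k\|x\|)<\infty$$
for every $x$. This proves 1.

Now let $\rho(t)=t^q$ with $q\ge1$. If 2 holds, then $Ux=(f_n(x))_n$ defines an operator $X\to\ell_q$ by the closed graph theorem. It is not compact: coordinates tend to zero uniformly on compact subsets of $\ell_q$, whereas $\|f_n\|=1$.

Conversely, let $U:X\to\ell_q$ be non-compact, and let $P_B$ denote the coordinate projection onto $B\subset\mathbb N$. The norms $\|P_{[m,\infty)}U\|$ do not tend to zero. So there are $\delta>0$ and disjoint finite intervals $B_n$ with $\|P_{B_n}U\|>\delta$. As in Lemma 1, there are norm-one $f_n$ with $|f_n(x)|\le\delta^{-1}\|P_{B_n}Ux\|$. These satisfy 2.

The formula for $q_X$ follows, since $D(t^q)$ holds for $q<1$ and passes to smaller exponents. ∎

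**Example.** For $X=C[0,1]$ or $L_\infty[0,1]$ we have $\bar\rho_X(t)=t$, so (1) gives only $q_X\ge1$. In fact $q_X=2$.

Indeed, integration against the Rademacher functions gives norm-one functionals satisfying condition 2 for $t^2$. Conversely, suppose that condition 2 holds for $t^q$ with $q\ge1$. Since $X^*$ has cotype 2,
$$c\sqrt N\le\mathbb E\Big\|\sum_{n\le N}\pm f_n\Big\|\le\|U\|N^{1-1/q}$$
for all $N$, which forces $q\ge2$.

## 3. Proof of Theorem B

**(a)** Suppose that $X$ fails $D(\rho)$, and take $(f_n)$ as in Theorem A. Put
$$\nu(x,t)=\#\{n:|f_n(x)|>t\}.$$

*An upper bound for $\nu$.* The function $\nu$ is lower semicontinuous in $x$. So the sets
$$\{x:\rho(t)\nu(x,t)\le M\text{ for all }t>0\},\qquad M=1,2,\dots,$$
are closed, and they cover $X$. By Baire's theorem, one of them contains a closed ball with some centre $x_0$ and radius $\eta>0$. Since $\nu(y,2t)\le\nu(x_0+y,t)+\nu(x_0,t)$, we get
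$$\rho(t)\,\nu(y,2t)\le2M\qquad(\|y\|\le\eta,\ t>0).\tag{3}$$

*Restrictions of $f_n$.* For every closed subspace $Y$ of finite codimension,
$$\liminf_n\|f_n|_Y\|\ge1/2.\tag{4}$$
Otherwise, along a subsequence, there are $g_n\in Y^\perp$ with $\|f_n-g_n\|\le c<1/2$ and $g_n\to g$ in norm. As $(f_n)$ is weak\* null, $\|g\|\le c$. Then $1\le c+\|g\|\le 2c$, a contradiction.

*A lower bound for $\nu$.* Let $s>0$, and let $m\ge1$ be an integer with $m\bar\rho_X(s)<1$. By an induction similar to Augé's, we construct $u_0,\dots,u_m$ and $n_1<\dots<n_m$ with
$$1\le\|u_j\|\le(1+1/m)^j,\qquad|f_{n_i}(u_j)|>s/4\quad(i\le j).$$

Start with any unit vector $u_0$. Given $u_j$, choose a closed subspace $Y$ of finite codimension such that
$$\big\|u_j+s\|u_j\|y\big\|\le(1+1/m)\|u_j\|$$
for all unit $y\in Y$. Shrink $Y$ so that it is annihilated by $f_{n_1},\dots,f_{n_j}$ and by a norming functional of $u_j$. By (4), there are $n_{j+1}>n_j$ and a unit $y\in Y$ with $|f_{n_{j+1}}(y)|>1/3$ and $|f_{n_{j+1}}(u_j)|<s/12$. Then $u_{j+1}=u_j+s\|u_j\|y$ has the required properties.

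In particular, $\|u_m\|\le3$ and $\nu(u_m,s/4)\ge m$.

*Comparison.* Put $K=24/\eta$ and $s=Kt$, and apply (3) to $\eta u_m/3$. We find that $m\bar\rho_X(Kt)<1$ implies $m\rho(t)\le2M$. Taking $m=\lfloor2M/\rho(t)\rfloor+1$ therefore gives
$$\bar\rho_X(Kt)\ge\frac1m\ge\frac{\rho(t)}{2M+\rho(t)}.$$
Thus $\liminf_{t\to0}\bar\rho_X(Kt)/\rho(t)\ge1/(2M)$, contrary to the hypothesis.

**(b)** Let $\varphi(t)=te^{1-1/t}$ and $\varphi(0)=0$. This function is increasing, $\varphi(1)=1$, and it is convex because $\varphi''(t)=t^{-3}e^{1-1/t}$. For $0<t,u\le1$,
$$\frac{\varphi(tu)}{\varphi(t)\varphi(u)}=e^{-(1/t-1)(1/u-1)}\le1.$$

Let $X$ be the Orlicz space of sequences with $\sum\varphi(K|x_n|)<\infty$ for all $K>0$, with norm
$$\|x\|=\inf\Big\{\lambda>0:\sum\varphi(|x_n|/\lambda)\le1\Big\}.$$
Finitely supported vectors are dense in $X$, and the coordinate functionals have norm one.

Let $x$ be a finitely supported unit vector, let $y$ be a unit vector with disjoint support, and let $0<t\le1$. Then $\sum\varphi(|x_n+ty_n|)\le1+\varphi(t)$. By convexity, $\|x+ty\|\le1+\varphi(t)$. By density, $\bar\rho_X(t)\le\varphi(t)$.

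Take $\rho(t)=\varphi(2t)$. Then
$$\bar\rho_X(t)/\rho(t)\le\tfrac12e^{-1/(2t)}\to0.$$
But $\sum\rho(|x_n|)<\infty$ for every $x\in X$, so $X$ fails $D(\rho)$ by Theorem A. ∎

## 4. Planks in smooth spaces: proof of Theorem D(a)

We maximize a weighted product, as in Ortega-Moreno's treatment [O] of Ball's Hilbert space theorem. We then average over circles, which removes the need for an inner product. Integrals over $\mathbb T$ use normalized arc length.

The space $X$ is uniformly smooth, hence reflexive. By weak compactness of the unit ball, it suffices to treat finitely many functionals $f_1,\dots,f_N$ with $a_j>0$. Put
$$w_j=\frac{a_j^p}{\sum_{i\le N}a_i^p}\ge a_j^p,\qquad P(y)=\prod_{j\le N}|f_j(y)|^{w_j}.$$
The function $P$ is weakly continuous, homogeneous of degree one, and not identically zero. It attains its maximum on the ball at a unit vector $x$. All $f_j(x)$ are non-zero, and $P(y)\le P(x)\|y\|$ for every $y$.

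Fix $i$, and choose a unit vector $h$ with $f_i(h)=1$. Jensen's formula says that $\int_{\mathbb T}\log|1+\zeta z|\,d\zeta=\log^+|z|$. Hence, for $t>0$,
$$\begin{aligned}
w_i\log^+\frac t{|f_i(x)|}&\le\sum_jw_j\log^+\frac{t|f_j(h)|}{|f_j(x)|}
=\int_{\mathbb T}\log\frac{P(x+t\zeta h)}{P(x)}\,d\zeta\\
&\le\int_{\mathbb T}\big(\|x+t\zeta h\|-1\big)\,d\zeta\le Ct^p.
\end{aligned}$$
The last step pairs $\zeta$ with $-\zeta$. Taking $t=e^{1/p}|f_i(x)|$ gives
$$a_i^p\le w_i\le epC\,|f_i(x)|^p.\qquad∎$$

For $L_p$ with $1<p\le2$, Clarkson's inequality gives $C=1/p$. So in that case $|f_n(x)|\ge e^{-1/p}a_n$.

## 5. Planks and cotype: proof of Theorem D(b)

Here $X$ need not be reflexive or have non-trivial type. We repeatedly repair a violated inequality by adding a small vector with a suitable phase. A potential function ensures that no inequality is repaired too often. The repair loop is in the spirit of Moser and Tardos [MT], and the phases are chosen by the classical method of conditional expectations.

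Put $p=q'$ and $\beta=1/r>1/p$, and let $b_k=2^{-\beta k}$.

**Proposition 3.** *There is $k_0\ge1$, depending only on $\beta$, $q$ and the cotype constant of $X^*$, with the following property. Let $(I_k)_{k\ge k_0}$ be disjoint sets with $|I_k|\le2^k$, and let $f_i$, $i\in\bigcup I_k$, be norm-one functionals. Then some $x$ with $\|x\|\le1$ satisfies $|f_i(x)|\ge b_k$ for all $k\ge k_0$ and $i\in I_k$.*

This implies Theorem D(b). Discard the indices with $a_n=0$ and arrange the rest in decreasing order, so that $a_n\le n^{-\beta}$. Put the indices $2^j\le n<2^{j+1}$ into $I_{k_0+j}$. The proposition then gives $|f_n(x)|\ge2^{-\beta k_0}a_n$.

*Proof of Proposition 3.*

**Step 1: finite-dimensional quotients.** Let
$$F_k=\operatorname{span}\{f_i:i\in I_l,\ l\le k^2\},\qquad Q_k=X\Big/\bigcap_{f\in F_k}\ker f,$$
with quotient map $\pi_k$. Then $Q_k^*=F_k\subset X^*$ isometrically, and $\dim Q_k\le2^{k^2+1}$. By (P), there is $A$, depending only on $q$ and the cotype constant, such that
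$$\mathbb E\Big\|\sum\xi_ju_j\Big\|\le Ak^2\Big(\sum\|u_j\|^p\Big)^{1/p}\qquad(u_j\in Q_k).\tag{5}$$

Fix a finite-dimensional subspace $E_k\subset X$ and a map $\Lambda_k:Q_k\to E_k$ with
$$\pi_k\Lambda_ky=y,\qquad\|\Lambda_ky\|\le2\|y\|.$$
We need neither linearity nor continuity of $\Lambda_k$. To construct it, take a finite $1/4$-net of the unit sphere of $Q_k$. Lift each net point to a vector of norm at most $3/2$, and let $E_k$ be the span of the lifts. Every $y\in Q_k$ is a series of net points with coefficients bounded by $4^{-j}\|y\|$, $j\ge0$. Lift this series term by term.

For $i\in I_k$, also choose $v_i\in X$ with
$$f_i(v_i)=4b_k,\qquad\|v_i\|\le5b_k.$$

**Step 2: parameters.** Choose $\varepsilon\in(0,1)$ and $\gamma>0$ with $(1+\varepsilon)/p+2\gamma<\beta$. Put
$$L_k=\lceil2^{\varepsilon k}\rceil\le2^k,\qquad D_k=\log(2/b_k).$$
Take $k_0$ so large that
$$\sum_{k\ge k_0}\big(2^{-\gamma k}+2^{1-k}\big)\le\tfrac12\tag{6}$$
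and, for all $k\ge k_0$,
$$5b_k\le1,\qquad5Ak^2(2^kL_k)^{1/p}b_k\le2^{-2\gamma k},\tag{7}$$
$$4^{-k}\,2^{-2\cdot4^{\sqrt k}}\exp\Big(\frac{L_k}{2D_k}\Big)>1.\tag{8}$$
Condition (8) holds for large $k$ because $L_k/D_k$ is of order $2^{\varepsilon k}/k$, which dominates $4^{\sqrt k}$.

Define continuous functions $h_l:\mathbb C\to[1,2]$ by
$$h_l(z)=\max\Big\{1,\ 2-\frac{\log^+(|z|/b_l)}{D_l}\Big\}.$$
For $|z|\le2$, the maximum equals its second entry. Since $\log^+|z|$ is subharmonic,
$$\int_{\mathbb T}h_l(z+\zeta w)\,d\zeta\le h_l(z)\qquad(|z|,|w|\le1).\tag{9}$$

**Step 3: states and the potential.** Fix $m\ge k_0$. In Steps 3 and 4, the block indices $k,l$ range over $[k_0,m]$. The objects chosen in Steps 1 and 2 do not depend on $m$.

A *state* $\sigma$ assigns to each $i\in I_k$ a list $\zeta_{i,1},\dots,\zeta_{i,N_i}\in\mathbb T$ of length $0\le N_i\le L_k$. Define
$$y_k(\sigma)=\sum_{i\in I_k}\sum_{t\le N_i}\zeta_{i,t}\,\pi_kv_i,\qquad x(\sigma)=\sum_k\Lambda_ky_k(\sigma).$$
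Complete the lists with independent uniform phases $\xi_{i,t}$, and put
$$G_k(\sigma)=\mathbb E\Big\|y_k(\sigma)+\sum_{i\in I_k}\ \sum_{N_i<t\le L_k}\xi_{i,t}\,\pi_kv_i\Big\|.$$
By convexity, $\|y_k(\sigma)\|\le G_k(\sigma)$.

The nonlinearity of $\Lambda_k$ can affect a functional in block $l$ only when $k^2<l$. We count the steps taken in such blocks:
$$W_l(\sigma)=\sum_{k:\,k^2<l}\ \sum_{j\in I_k}N_j\ \le\sum_{k<\sqrt l}4^k\le2\cdot4^{\sqrt l}.$$
For $i\in I_l$ put
$$H_i(\sigma)=4^{-l}\,2^{-W_l(\sigma)}\exp\Big(\frac{N_i}{2D_l}\Big)\,h_l\big(f_i(x(\sigma))\big).$$
The potential is
$$\Psi(\sigma)=\sum_k2^{\gamma k}G_k(\sigma)+\sum_l\sum_{i\in I_l}H_i(\sigma).$$

For the state with all lists empty, (5) and (7) give $G_k\le2^{-2\gamma k}$, and $H_i=2\cdot4^{-l}$ for $i\in I_l$. By (6), this state has $\Psi\le1$.

Every state with $\Psi(\sigma)\le1$ satisfies
$$\|y_k(\sigma)\|\le2^{-\gamma k},\qquad\|x(\sigma)\|\le1,\qquad N_i<L_l\quad(i\in I_l).\tag{10}$$
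The first bound is immediate, and the second follows from it and (6). For the third, $N_i=L_l$ would give $H_i>1$ by (8).

**Step 4: repairing an inequality.** Suppose that $\Psi(\sigma)\le1$ and that $|f_j(x(\sigma))|<b_k$ for some $j\in I_k$. By (10), we can append any $\zeta\in\mathbb T$ to the list of $j$. Call the new state $\sigma_\zeta$. We claim that $\Psi(\sigma_\zeta)\le\Psi(\sigma)$ for some $\zeta$.

The function $\zeta\mapsto G_k(\sigma_\zeta)$ is continuous and has mean $G_k(\sigma)$. The other $G_l$ do not change.

If $i\in I_l$ with $l\le k^2$, then $W_l$ does not change. Moreover $f_i$ factors through $\pi_k$, so
$$f_i(x(\sigma_\zeta))=f_i(x(\sigma))+\zeta f_i(v_j).\tag{11}$$

There are three cases for the term $H_i$, where $i\in I_l$.

* **$l>k^2$.** Then $N_i$ is unchanged and $W_l$ increases by one. Since $1\le h_l\le2$, we have $H_i(\sigma_\zeta)\le H_i(\sigma)$ for every $\zeta$.

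* **$l\le k^2$ and $i\ne j$.** Both terms on the right of (11) have modulus at most 1, by (10) and (7). By (9), the continuous function $\zeta\mapsto H_i(\sigma_\zeta)$ has mean at most $H_i(\sigma)$.

* **$i=j$.** By (11), $3b_k\le|f_j(x(\sigma_\zeta))|\le5b_k\le1$. So the factor $h_k$ drops from $2$ to at most $2-1/D_k\le2e^{-1/(2D_k)}$. This compensates for the increase of $N_j$, and $H_j(\sigma_\zeta)\le H_j(\sigma)$ for every $\zeta$.

Thus $\Psi(\sigma_\zeta)$ is bounded above by a continuous function of $\zeta$ whose mean is at most $\Psi(\sigma)$. This proves the claim.

**Step 5: termination and the limit.** Start with empty lists, and apply Step 4 as long as some inequality is violated. The bound $\Psi\le1$ is preserved. Each step increases the bounded integer $\sum N_i$, so the process stops.

The final vector $x^{(m)}$ satisfies $|f_i(x^{(m)})|\ge b_k$ for all $i\in I_k$ and $k_0\le k\le m$. By (10), it belongs to
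$$\mathcal K=\Big\{\sum_{k\ge k_0}x_k:\ x_k\in E_k,\ \|x_k\|\le2^{1-\gamma k}\Big\}.$$
This set does not depend on $m$, and it lies in the unit ball by (6). It is norm compact because the $E_k$ are finite-dimensional and the radii are summable. Any cluster point of $(x^{(m)})$ satisfies all the inequalities. ∎

## 6. Proof of Theorem C

**Sufficient conditions.** By Lemma 1 and scaling, Theorem D gives the following for complex $X$:

* $\ell_p^+\subset\mathcal A(X)$ if $X$ is $p$-smooth.
* $\ell_r^+\subset\mathcal A(X)$ if $\kappa<\infty$ and $r<p_X$. Here choose $q>\kappa$ with $r<q'$.

In the same way, Ball's theorem [B1] gives $\ell_1^+\subset\mathcal A(X)$ for every $X$. This covers real spaces and the case $\kappa=\infty$.

**Necessary conditions.** Let $p=p_X$ in the complex case and $p=1$ in the real case.

*Claim.* Let $W\subset X^*$ be closed and of finite codimension, and let $a_1,\dots,a_N>0$. There are norm-one $f_1,\dots,f_N\in W$ with
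$$\min_{i\le N}\frac{|f_i(x)|}{a_i}\le\frac{7\|x\|}{\|a\|_p}\qquad(x\in X).\tag{12}$$

In the complex case we argue as Kadets does in [K]. The space $W$ has the same cotypes as $X^*$. By (MP), there are unit vectors $f_i\in W$ with $\|\sum\lambda_if_i\|\le2\|\lambda\|_\kappa$ for real $\lambda_i$. For complex $\lambda_i$, the same holds with constant 4. By duality, $\|(f_i(x))_i\|_p\le4\|x\|$, which gives (12).

In the real case, take an Auerbach basis $\phi,\psi$ of a two-dimensional subspace of $W$, and put
$$g_\theta=(\cos\theta)\phi+(\sin\theta)\psi.$$
Then $\|g_\theta\|\ge1/\sqrt2$. For each $x$, the function $\theta\mapsto g_\theta(x)$ is $\sqrt2\|x\|$-Lipschitz and has a zero in $[0,\pi]$. Divide $[0,\pi]$ into intervals of lengths $\pi a_i/\|a\|_1$. Choose $\theta_i$ in the $i$-th interval, and let $f_i=g_{\theta_i}/\|g_{\theta_i}\|$. The interval containing the zero gives (12), with constant $2\pi$. This proves the claim.

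Now let $a$ be a non-negative sequence outside $\ell_p$. Choose disjoint finite sets $B_k\subset\{n:a_n>0\}$ with $\|a|_{B_k}\|_p\ge k$.

Inductively, choose $z_k$ independent of $z_1,\dots,z_{k-1}$ and annihilated by all functionals chosen so far. Then apply the claim with $W=\{z_1,\dots,z_k\}^\perp$ to obtain $(f_n)_{n\in B_k}$. For $n\notin\bigcup B_k$, let $f_n$ be one of the functionals from $B_1$.

Every $f_n$ vanishes on every $z_k$. Apply Lemma 2 with $\varepsilon_n=a_n/k$ for $n\in B_k$, and $\varepsilon_n=1$ otherwise. We obtain a nuclear $T$ with
$$\min_{n\in B_k}\frac{\omega_n(T,x)}{a_n}\le\frac{8\|x\|}k\qquad(x\in X,\ k\ge1).$$
So every $x$ has $\omega_n(T,x)<a_n$ for infinitely many $n$, and $a\notin\mathcal A(X)$.

**The classical spaces.** For $1<p<\infty$, the spaces $\ell_p$ and $L_p$ are $\min(p,2)$-smooth and have $\kappa=\max(p',2)$. For $p=1$, they have $\kappa=\infty$. In both cases the sufficient and necessary conditions coincide. ∎

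## 7. Two consequences

**Corollary E.**

(a) *Let $X$ be complex, and let $T$ satisfy $\sum\|T^n\|^{-r}<\infty$. If $0<r<p_X$, or if $X$ is $r$-smooth, then $\|T^nx\|\to\infty$ for some $x$.*

(b) *Let $(y_n)$ be non-zero vectors in a real or complex Banach space $Y$, with $\sum\|y_n\|^{-r}<\infty$. Then $\{y_n\}$ is weakly closed in each of these cases:*

* *$Y=\ell_s$ or $L_s$, where $1<s<\infty$ and $r=\min(2,s')$;*
* *$Y$ has cotype $q<\infty$ and $0<r<q'$.*

The first case of (b) proves Shkarin's conjecture and answers the question in [KM, §2].

*Proof.* (a) Choose $\lambda_n\to\infty$ such that $a_n=\lambda_n/\|T^n\|$ still defines a sequence in $\ell_r^+$, and apply Theorem C.

(b) Since $\|y_n\|\to\infty$, the finite-dimensional case is clear. By complexification, we may assume that $Y$ is complex. If $y\notin\{y_n\}$, then $a_n=\|y_n-y\|^{-1}$ defines a sequence in $\ell_r$.

Apply Theorem D to $X=Y^*$ and the norm-one functionals $a_n(y_n-y)\in Y^{**}$. In the first case, $X$ is $r$-smooth. In the second, $X^*=Y^{**}$ has cotype $q$. We obtain $x\in Y^*$ with $\inf_n|x(y_n-y)|>0$. So $y$ is not in the weak closure of $\{y_n\}$. ∎

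## References

[Au] J.-M. Augé, *Orbits of linear operators and Banach space geometry*, arXiv:1204.2046.

[B1] K. Ball, *The plank problem for symmetric bodies*, Invent. Math. 104 (1991), 535–543.

[B2] K. Ball, *The complex plank problem*, Bull. London Math. Soc. 33 (2001), 433–442.

[Ba] F. Bayart, *Weak-closure and polarization constant by Gaussian measure*, Math. Z. 264 (2010), 459–468.

[K] V. Kadets, *Weak cluster points of a sequence and coverings by cylinders*, arXiv:math/0312131.

[KM] V. Kadets and M. Manskova, *Norms of partial sums operators for a basis with respect to a filter*, arXiv:2509.20002.

[MP] B. Maurey and G. Pisier, *Séries de variables aléatoires vectorielles indépendantes et propriétés géométriques des espaces de Banach*, Studia Math. 58 (1976), 45–90.

[MS] V. Milman and G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lecture Notes in Math. 1200, Springer, 1986.

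[MT] R. Moser and G. Tardos, *A constructive proof of the general Lovász local lemma*, J. ACM 57 (2010), article 11.

[Mu] V. Müller, *Orbits, weak orbits and local capacity of operators*, Integral Equations Operator Theory 41 (2001), 230–253.

[MV] V. Müller and J. Vršovský, *Orbits of linear operators tending to infinity*, Rocky Mountain J. Math. 39 (2009), 219–230.

[O] O. Ortega-Moreno, *The complex plank problem, revisited*, arXiv:2111.03961.

[P] G. Pisier, *Sur les espaces de Banach K-convexes*, Séminaire d'Analyse Fonctionnelle 1979–1980, École Polytechnique, exposé 11.

[S] S. Shkarin, *Non-sequential weak supercyclicity and hypercyclicity*, J. Funct. Anal. 242 (2007), 37–77; arXiv:1209.1462.
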